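\documentclass[10pt,conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lm}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{When Does Feedback Help in Sending a Bivariate Gaussian Source over a Gaussian MAC?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of a bivariate Gaussian source of correlation $\rho$ over a two-user Gaussian multiple-access channel. For the symmetric case, Lapidoth and Tinguely proved that feedback is useless, and uncoded transmission optimal, at signal-to-noise ratios up to $\rho/(1-\rho^2)$.

We prove a near converse: feedback strictly lowers the minimal distortion at every signal-to-noise ratio that exceeds this threshold by an explicit margin smaller than $0.086$. The interval left open is a vanishing fraction of the threshold both as $\rho\to0$ and as $\rho\to1$. We also show that the threshold is never the true one without feedback. There, uncoded transmission stays exactly optimal on a strictly longer interval.
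\end{abstract}

\section{Introduction}

We study the transmission of a memoryless bivariate Gaussian source over a two-user Gaussian multiple-access channel (MAC). Each transmitter sees one source component, the receiver estimates both under squared-error distortion, and the channel output may be fed back causally to both transmitters. We treat the symmetric case, with equal powers and equal distortions, and ask at which signal-to-noise ratios (SNRs) feedback lowers the minimal distortion.

Lapidoth and Tinguely \cite{LT07} proved that it does not if the SNR is at most $\Gamma=\rho/(1-\rho^2)$, where $\rho$ is the source correlation, and that uncoded transmission is then optimal. We show that feedback does help at \emph{every} SNR from $\Gamma+\Delta$ on. Here $\Delta$ is explicit and smaller than $0.086$, and for small $\rho$ it can be replaced by about $\rho^{3/2}/\sqrt3$. We also determine the minimal distortion without feedback beyond $\Gamma$: uncoded transmission remains optimal up to an explicit SNR $\Gamma+\Delta_0$, with $\Delta_0>\Delta$. So for every $\rho\in(0,1)$ there is an interval of SNRs on which uncoded transmission is the best code without feedback and yet feedback helps. We do not find the exact SNR at which feedback starts to help, and we do not extend the range on which the minimal distortion \emph{with} feedback is known exactly.

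The closest earlier results are in \cite{LT10fb} and \cite{LT10}, which treat the problem with and without feedback. Both prove the optimality of uncoded transmission up to $\Gamma$, and their high-SNR asymptotics show that feedback helps at sufficiently large SNR. Further necessary conditions without feedback, based on maximal correlation or on auxiliary variables, appear in \cite{KU,LW,YLC,GGY}. To our knowledge none of them moves the threshold. Our lower bound conditions on an auxiliary variable, as in \cite{LW,YLC}, and sharpens the maximal-correlation step of \cite{LT10} by using the whole Hermite spectrum. Our first scheme combines the superposition of analog and quantized signals \cite{LT10,MLK} with Cover--Leung cooperation \cite{CL} and backward decoding \cite{WvdM}; see \cite{OM} for related lossless schemes. Our second scheme saves power by subtracting the receiver's estimate from the input, an idea from \cite{SK,Oz}.

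\section{Problem Statement}

The channel output at time $k$ is
\begin{equation}
Y_k=X_{1,k}+X_{2,k}+Z_k,
\end{equation}
where the $Z_k$ are independent and identically distributed (IID) zero-mean Gaussians of variance $N$. The source pairs $(S_{1,k},S_{2,k})$ are IID zero-mean Gaussian, independent of the noise, with common variance $\sigma^2$ and correlation coefficient $\rho\in(0,1)$. Boldface denotes $n$-sequences.

A code of blocklength $n$ has inputs $X_{i,k}=f_{i,k}({\bf S}_i,Y^{k-1})$ that satisfy
\begin{equation}\label{eq:power}
\frac1n\,\E\|{\bf X}_i\|^2\le P,\qquad i=1,2,
\end{equation}
and reconstructions $\hat{\bf S}_1,\hat{\bf S}_2$ that are functions of ${\bf Y}$. It is a code \emph{without feedback} if no $f_{i,k}$ depends on $Y^{k-1}$. Its distortions are $D_i=\frac1n\E\|{\bf S}_i-\hat{\bf S}_i\|^2$.

\begin{dfn}
$D^\ast$ is the infimum of $\limsup_{n}\max\{D_1,D_2\}$ over all sequences of codes, and $D_0^\ast$ is the same infimum over codes without feedback. Feedback is \emph{useful} if $D^\ast<D_0^\ast$.
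\end{dfn}

Uncoded transmission, $X_{i,k}=\sqrt{P/\sigma^2}\,S_{i,k}$, has distortion
\begin{equation}
D_u=\sigma^2\,\frac{P(1-\rho^2)+N}{2P(1+\rho)+N}.
\end{equation}
The theorem of Lapidoth and Tinguely \cite[Theorem 2]{LT07} states that
\begin{equation}\label{eq:LT}
D^\ast=D_0^\ast=D_u\qquad\text{if}\quad \frac PN\le\Gamma\triangleq\frac{\rho}{1-\rho^2}.
\end{equation}

\section{Main Results}

We first give a necessary condition without feedback and a sufficient condition with feedback. The main result, Theorem~\ref{thm:main}, comes from comparing the two.

The variables $S_\pm=(S_1\pm S_2)/\sqrt2$ are independent, with variances $\sigma^2(1\pm\rho)$. If $S_+$ and $S_-$ are reconstructed with distortions $\sigma^2(1-\rho)/x$ and $\sigma^2(1-\rho)/y$, then the average of the distortions on $S_1$ and $S_2$ is
\begin{equation}
D(x,y)\triangleq\sigma^2\,\frac{1-\rho}{2}\left(\frac1x+\frac1y\right).
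\end{equation}
We measure the SNR by
\begin{equation}
\eta\triangleq2(1-\rho)\left(\frac PN-\Gamma\right)>-1,
\end{equation}
so that $D_u=D(1+\eta,1)$. We also put
\begin{equation}
a\triangleq\frac{\rho(1-\rho)}{1+\rho},\qquad
\nu\triangleq\bigl(\sqrt{1+\rho}+\sqrt\rho\bigr)^{-2}<\frac1{1+\rho}.
\end{equation}

\begin{thm}\label{thm:converse}
Every code without feedback, of any blocklength, satisfies $(D_1+D_2)/2\ge D(x,y)$ for some $x>0$ and $y\ge1$ with
\begin{equation}\label{eq:nec}
xy+a(y-1)\le1+\eta .
\end{equation}
\end{thm}

\begin{cor}\label{cor:nofb}
Let $\Delta_0\triangleq\bigl(\sqrt{1+4a}-1\bigr)/\bigl(4(1-\rho)\bigr)$. Then
\begin{equation}
D_0^\ast=D_u\qquad\text{if}\quad\frac PN\le\Gamma+\Delta_0 .
\end{equation}
For larger $P/N$, with $A\triangleq1+\eta+a$,
\begin{equation}\label{eq:lb}
D_0^\ast\ge\sigma^2(1-\rho)\left(\frac1{\sqrt A}+\frac a{2A}\right).
\end{equation}
\end{cor}

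\textbf{Note 1:} The lower bound of \cite{LT10} is what \eqref{eq:nec} gives when $a$ is replaced by $0$. Corollary~\ref{cor:nofb} improves on it strictly at every SNR above $\Gamma$. In the other direction, $D_0^\ast<D_u$ whenever $P/N\ge\Gamma+2/(7+\rho)$, as we check in Section~\ref{sec:ach}. Both $\Delta_0$ and $2/(7+\rho)$ tend to $1/4$ as $\rho\to1$, so $\Delta_0$ is asymptotically exact.

\begin{thm}\label{thm:ach}
If $x\ge y>1$ and
\begin{equation}\label{eq:suff}
xy+(1-\rho)(y-1)\left(\rho\nu-\frac{x-1}{2}\right)<1+\eta,
\end{equation}
then $D^\ast\le D(x,y)$.
\end{thm}

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $\rho\in(0,1)$, feedback is useful whenever
\begin{equation}
\frac PN\ge\Gamma+\Delta,\qquad \Delta\triangleq\frac{\rho\nu}{3-\rho}.
\end{equation}
Moreover, $\Delta<\Delta_0$, $\Delta<0.086$, and $\Delta/\Gamma<(1-\rho)/(3-\rho)$.
\item[(ii)] For every $\lambda>1/\sqrt3$ there is a $\rho_0>0$ such that, for all $\rho<\rho_0$, feedback is useful whenever $P/N\ge\Gamma+\lambda\rho^{3/2}$.
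\end{enumerate}
\end{thm}

Thus the condition in \eqref{eq:LT} is necessary and sufficient for feedback to be useless, up to an interval whose length relative to $\Gamma$ tends to zero as $\rho\to0$ and as $\rho\to1$. For example, let $\rho=1/2$. Feedback is useless up to SNR $2/3$ and useful at every SNR from $0.721$ on, while without feedback uncoded transmission is optimal at least up to SNR $0.812$.

\textbf{Note 2:} Whether $D^\ast=D_u$ at any SNR strictly above $\Gamma$ remains open. Little distortion is at stake in the interval $\Gamma<P/N<\Gamma+\Delta$. By time-sharing, $D^\ast$ is convex in $P$, so by \eqref{eq:LT} it lies above the tangent to $D_u$ at $\Gamma$. This gives $D^\ast/D_u\ge1-\eta^2/(2+\eta)$. In the interval, $\eta\le\rho(1-\rho)/(1+4\rho)\le1/10$, and hence $D^\ast>0.995\,D_u$.

\section{Proofs}

By scaling we take $\sigma^2=N=1$. Logarithms are natural. We write
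\begin{equation}\label{eq:V}
s=P,\qquad b=1-\rho^2,\qquad V=1+2(1+\rho)s=\frac{1+\rho}{1-\rho}\,(1+\eta).
\end{equation}
Each theorem rests on one lemma, and the lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proof of Theorem \ref{thm:converse} and Corollary \ref{cor:nofb}}

Without feedback, the part of the received signal that is not determined by ${\bf S}_+$ reduces the total received power, in the following sense.

\begin{lm}\label{lm:hermite}
Let ${\bf X}_i=f_i({\bf S}_i)$, $i=1,2$, have zero mean and satisfy \eqref{eq:power}. Put ${\bf X}={\bf X}_1+{\bf X}_2$ and
\[
p=\frac1n\E\|{\bf X}\|^2,\qquad
q=\frac1n\E\bigl\|{\bf X}-\E[{\bf X}|{\bf S}_+]\bigr\|^2 .
\]
Then $p+\rho q\le2(1+\rho)s$.
\end{lm}

Take a code without feedback. We may assume that its inputs have zero mean, because removing the means saves power and the receiver can add them back. Let $D_\pm$ be the minimal mean squared error per symbol in estimating ${\bf S}_\pm$ from ${\bf Y}$. Put $x=(1-\rho)/D_+$ and $y=(1-\rho)/D_-$. Then $y\ge1$ and $(D_1+D_2)/2\ge D(x,y)$.

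The Gaussian maximum-entropy bound, applied to the estimation errors on the left and to the channel output on the right, gives
\begin{align*}
\frac n2\log\frac{b}{D_+D_-}&\le I({\bf S}_+,{\bf S}_-;{\bf Y})\le\frac n2\log(1+p),\\
\frac n2\log\frac{1-\rho}{D_-}&\le I({\bf S}_-;{\bf Y}|{\bf S}_+)\le\frac n2\log(1+q).
\end{align*}
By Lemma~\ref{lm:hermite},
\[
\frac{1+\rho}{1-\rho}\,xy+\rho(y-1)\le1+p+\rho q\le V .
\]
In view of \eqref{eq:V}, this is \eqref{eq:nec}.

For the corollary, note that \eqref{eq:nec} reads $x\le(A-ay)/y$. Hence
\[
D_0^\ast\ge\frac{1-\rho}2\min_{1\le y<A/a}F(y),\qquad F(y)=\frac{y}{A-ay}+\frac1y .
\]
The function $F$ is convex, with $F'(y)=A/(A-ay)^2-1/y^2$. Its minimum is at $y=1$ if and only if $A\ge(1+\eta)^2$. This condition is $\eta(1+\eta)\le a$, which is equivalent to $s\le\Gamma+\Delta_0$. The lower bound is then $D(1+\eta,1)=D_u$, which uncoded transmission attains. Otherwise the minimum is at
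\begin{equation}\label{eq:minimizer}
x=\sqrt A,\qquad y=\frac{A}{\sqrt A+a},
\end{equation}
where $x>y>1$. This gives \eqref{eq:lb}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:ach}}\label{sec:ach}

Each transmitter sends the sum of three signals: its source, a quantization of its source, and a codeword common to both transmitters that carries the previous quantization indices.

\begin{lm}\label{lm:hybrid}
Let $x\ge y>1$ and $c,d\ge0$. Define $t>0$, $\alpha>0$ and $\gamma$ by
\[
t=\frac{y-1}{1-\rho},\qquad \alpha^2=\Gamma+\frac{x-y}{2(1-\rho)},\qquad\gamma=\alpha+\sqrt{td}.
\]
Suppose that $\gamma^2+d+c<s$ and
\begin{equation}\label{eq:A}
\frac{1+\rho}{1-\rho}\,xy<1+2(1+\rho)\gamma^2+2d+4c .
\end{equation}
\begin{enumerate}
\item[(a)] If in addition
\begin{equation}\label{eq:B}
b(\alpha^2+t)<b\gamma^2+d,
\end{equation}
then $D^\ast\le D(x,y)$.
\item[(b)] If $c=0$, then $D_0^\ast\le D(x,y)$.
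\end{enumerate}
\end{lm}

Part (b) is the superposition scheme of \cite{LT10}; we need it only for Note~1.

We shall use two identities. First, the left side of \eqref{eq:A} equals
\begin{equation}\label{eq:Pi}
1+2(1+\rho)\alpha^2+(1+\rho)(x+1)t .
\end{equation}
Second, if \eqref{eq:A} holds with equality, then the power $s'=\gamma^2+d+c$ satisfies
\begin{equation}\label{eq:cost}
\frac{1-\rho}{1+\rho}\bigl(1+2(1+\rho)s'\bigr)
=xy+\frac{1-\rho}{1+\rho}\bigl(2\rho d-2(1-\rho)c\bigr).
\end{equation}
By \eqref{eq:V}, $s'<s$ if and only if this quantity is less than $1+\eta$.

Let $u>0$ solve $(1+bt)u^2+2\alpha\sqrt b\,u=1$. Since $b\alpha^2\ge\rho$, we have $u^2+2\sqrt\rho\,u\le1$, and hence $u^2\le\nu$. Choose
\[
d=btu^2,\qquad c=\frac{(1+\rho)t}{4}\,(x-1+2\rho u^2).
\]
Then \eqref{eq:B} holds with equality, so $\gamma^2=\alpha^2+t(1-u^2)$. By \eqref{eq:Pi}, condition \eqref{eq:A} also holds with equality. The right side of \eqref{eq:cost} becomes
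\[
xy+(1-\rho)(y-1)\left(\rho u^2-\frac{x-1}2\right),
\]
which is less than $1+\eta$ by \eqref{eq:suff}. So $s'<s$. A slight increase of $d$ preserves this and makes \eqref{eq:A} and \eqref{eq:B} strict. Lemma~\ref{lm:hybrid}(a) now gives the theorem. \hfill$\Box$

We next record when a condition of this form beats uncoded transmission. Let $\eta>0$, and let $k(\cdot)$ be a continuous function with
\begin{equation}\label{eq:crit}
\eta(1+\eta)>k(1+\eta),
\end{equation}
where the right side is the value of $k$ at $1+\eta$. Choose $\theta$ with $1+\eta+k(1+\eta)<\theta<(1+\eta)^2$, and put $y=1+h$ and $x=1+\eta-\theta h$. Expanding to first order in $h$ shows that, for small $h>0$,
\begin{equation}\label{eq:perturb}
x>y>1,\qquad xy+(y-1)k(x)<1+\eta,\qquad D(x,y)<D_u .
\end{equation}

To verify Note~1, take $c=0$ and let $d$ give equality in \eqref{eq:A}. From \eqref{eq:Pi} and $\gamma^2\ge\alpha^2+2\alpha\sqrt{td}$ we get $d\le t(x+1)^2/(16\alpha^2)$. Since $\alpha^2\ge\Gamma$, the right side of \eqref{eq:cost} is at most $xy+(y-1)k(x)$ with $k(x)=(1-\rho)(x+1)^2/8$. Because $(2+\eta)^2<(1+\eta)(4+\eta)$, condition \eqref{eq:crit} holds once $8\eta\ge(1-\rho)(4+\eta)$, that is, once $s\ge\Gamma+2/(7+\rho)$. Then \eqref{eq:perturb} and Lemma~\ref{lm:hybrid}(b), with $d$ slightly increased, give $D_0^\ast<D_u$.

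\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Part (i)}
We begin with the bounds on $\Delta$. We have
\[
\Delta_0=\frac{\rho}{(1+\rho)(1+\sqrt{1+4a})},\qquad 1+\sqrt{1+4a}\le2+2a\le3-\rho .
\]
So $\nu<1/(1+\rho)$ gives $\Delta<\Delta_0$, and it also gives $\Delta/\Gamma<(1-\rho)/(3-\rho)$. Further, $\rho\nu=(1+\sqrt{1+1/\rho})^{-2}\le(1+\sqrt2)^{-2}$, which gives $\Delta<0.086$.

Suppose that $\Gamma+\Delta\le s\le\Gamma+\Delta_0$. Then $D_0^\ast=D_u$ by Corollary~\ref{cor:nofb}. For $k(x)=(1-\rho)(\rho\nu-(x-1)/2)$, condition \eqref{eq:crit} reads
\[
\eta^2+\frac{3-\rho}{2}\,\eta>(1-\rho)\rho\nu ,
\]
which holds because $\eta\ge2(1-\rho)\Delta$. By \eqref{eq:perturb} and Theorem~\ref{thm:ach}, $D^\ast<D_u$.

Suppose that $s>\Gamma+\Delta_0$. The pair $(x,y)$ of \eqref{eq:minimizer} satisfies \eqref{eq:nec}, $x>y>1$, and $D_0^\ast\ge D(x,y)$. Since $(1-\rho)\rho\nu<a$, it satisfies the strict inequality \eqref{eq:suff}, and it still does after a slight increase of $x$. Hence $D^\ast<D(x,y)\le D_0^\ast$.

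\subsubsection{Part (ii)}
Here we use a different scheme. One dimension of each long block is given up to a digital signal that is spread evenly over time, and feedback recovers part of the energy this signal costs. Let
\[
\kappa=(1+\rho)s,\qquad D_+=\frac{1+\rho}{V}=\frac{1-\rho}{1+\eta},\qquad
g(v)=\int_0^1\frac{w\,dw}{1+vw}=\frac{v-\log(1+v)}{v^2}.
\]

\begin{lm}\label{lm:notch}
For $v>0$ put $Q=2\kappa+Vv$ and
\[
Q_{\rm net}=Q-\bigl((Q-\kappa)^2+\kappa^2\bigr)\frac{g(v)}{V}.
\]
If $(1+Q)D_u^2>1$ and
\[
\Psi\triangleq\log\bigl((1+Q)D_u^2\bigr)-\frac{D_+^2}{D_u}\,(Q_{\rm net}-2s)>0,
\]
then $D^\ast<D_u$.
\end{lm}

Write $\epsilon=s-\Gamma$. By part (i) we may assume that $\lambda\rho^{3/2}\le\epsilon<\Delta\le\rho/2$. Then $D_0^\ast=D_u$, so it suffices to verify the conditions of Lemma~\ref{lm:notch}. We take $v=\sqrt{12\rho}$ and let $\rho\to0$. All $O(\cdot)$ terms are uniform in $\epsilon$, and $\rho^{5/2}=O(\rho\epsilon)$.

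We have $1+Q=V(1+v)$. Also $D_u$ is the arithmetic mean of $D_+$ and $1-\rho$, so $VD_u^2\ge VD_+(1-\rho)=1-\rho^2$. Therefore
\begin{equation}\label{eq:first}
\log\bigl((1+Q)D_u^2\bigr)\ge\log(1+v)+\log(1-\rho^2),
\end{equation}
which is positive for small $\rho$.

Next, $(Q-\kappa)^2+\kappa^2=V^2v^2+2\kappa(Vv+\kappa)$ gives
\[
D_+(Q_{\rm net}-2s)=(1+\rho)\log(1+v)+2\rho sD_+-2\kappa D_+\left(v+\frac\kappa V\right)g(v).
\]
The terms on the right expand as
\begin{align*}
\rho\log(1+v)&=\rho v-\tfrac12\rho v^2+O(\rho\epsilon),\\
2\rho sD_+&=2\rho^2+O(\rho\epsilon),\\
2\kappa D_+=1+\rho-D_+&=2\rho+2\epsilon+O(\rho\epsilon),\\
(v+\kappa/V)\,g(v)&=\tfrac12v-\tfrac13v^2+\tfrac12\rho+O(\epsilon).
\end{align*}
Hence
\begin{equation}\label{eq:second}
D_+(Q_{\rm net}-2s)=\log(1+v)+\tfrac16\rho v^2+\rho^2-\epsilon v+O(\rho\epsilon).
\end{equation}
Finally, $D_+/D_u=2/(2+\eta)=1-\epsilon+O(\rho\epsilon)$. Combining this with \eqref{eq:first} and \eqref{eq:second},
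\[
\Psi\ge2\epsilon v-2\rho^2-\tfrac16\rho v^2-O(\rho\epsilon)
\ge4\sqrt{3\rho}\,\epsilon\left(1-\frac1{\lambda\sqrt3}\right)-O(\rho\epsilon).
\]
This is positive for all sufficiently small $\rho$. \hfill$\Box$

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\subsubsection{Lemma \ref{lm:hermite}}
Write $f_1=\phi+\psi$ and $f_2=\phi-\psi$, as functions from $\R^n$ to $\R^n$. Expand both in Hermite polynomials under the standard Gaussian measure. Let $n\phi_\ell$ and $n\psi_\ell$ be the squared norms of their components of total degree $\ell$. There is no component of degree $0$, and \eqref{eq:power} gives $\sum_{\ell\ge1}(\phi_\ell+\psi_\ell)\le s$.

We use Mehler's formula \cite{Janson}: if $({\bf G},{\bf G}')$ consists of IID pairs of standard Gaussians of correlation $r$, and $H$ has pure Hermite degree $\ell$, then $\E[H({\bf G})|{\bf G}']=r^\ell H({\bf G}')$. Applied to $({\bf S}_1,{\bf S}_2)$, it gives
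\[
p=\sum_{\ell\ge1}\bigl(2(1+\rho^\ell)\phi_\ell+2(1-\rho^\ell)\psi_\ell\bigr).
\]
Each ${\bf S}_i$ has correlation $\sqrt\mu$ with ${\bf S}_+$, where $\mu=(1+\rho)/2$. So the contributions of $\psi$ to $\E[{\bf X}|{\bf S}_+]$ cancel, and $p-q=4\sum_{\ell\ge1}\mu^\ell\phi_\ell$.

In $p+\rho q=(1+\rho)p-\rho(p-q)$, the coefficient of $\psi_\ell$ is at most $2(1+\rho)$. The coefficient of $\phi_\ell$ is
\[
2(1+\rho)(1+\rho^\ell)-4\rho\mu^\ell=2(1+\rho)\bigl(1+\rho(\rho^{\ell-1}-\mu^{\ell-1})\bigr),
\]
which is also at most $2(1+\rho)$ because $\rho\le\mu$. \hfill$\Box$

\subsubsection{Lemma \ref{lm:hybrid}}
\emph{Single-letter law.} Let $W_1,W_2,C,Z$ be independent standard Gaussians, independent of $S=(S_1,S_2)$. Put
\[
U_i=\sqrt t\,S_i+W_i,\qquad X_i=\alpha S_i+\sqrt d\,U_i+\sqrt c\,C,\qquad Y=X_1+X_2+Z,
\]
and $U=(U_1,U_2)$. Then $\E X_i^2=\gamma^2+d+c<s$. Observing $(U,C,Y)$ raises the inverse variance of $S_+$ by $2\alpha^2+t$, to $x/(1-\rho)$, and that of $S_-$ by $t$, to $y/(1-\rho)$. So the linear estimate of each $S_i$ from $(U,C,Y)$ has distortion $D(x,y)$.

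Taking half the logarithm of both sides, \eqref{eq:A} says that $I(S;U,Y|C)<I(S,U,C;Y)$. Subtracting $I(S;Y|U,C)$ gives $I(S;U)<I(U,C;Y)$, that is,
\[
2I(U_1;S_1)<I_0\triangleq I(U,C;Y)+I(U_1;U_2).
\]
With $T=(S_2,U_2,C)$, condition \eqref{eq:B} says that $I(S_1;U_1,Y|T)<I(S_1,U_1;Y|T)$. Subtracting $I(S_1;Y|U_1,T)$ and adding $I(U_1;T)$ gives
\[
I(U_1;S_1)<I_1\triangleq I(U_1;T,Y).
\]
For part (a), fix $R$ with $I(U_1;S_1)<R<\min\{I_0/2,I_1\}$, and let $J=\lceil e^{nR}\rceil$.

\emph{Code.} We use $B$ blocks of length $n$, with independent codebooks. For each block and each $m\in\{1,\ldots,J\}^2$, draw codewords ${\bf C}(m)$ and ${\bf U}_i(l|m)$, for $l\le J$ and $i=1,2$. All are independent, with IID entries of the marginal laws above.

At the start of block $j$ both transmitters hold a pair $M_{j-1}$, with $M_0=(1,1)$. Transmitter $i$ uses the likelihood encoder of \cite{SCP}: it draws $L_i=l$ with probability proportional to the density of its source block under the memoryless channel $P_{S_i|U_i}$ with input ${\bf U}_i(l|M_{j-1})$. It then sends
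\[
\alpha{\bf S}_i+\sqrt d\,{\bf U}_i(L_i|M_{j-1})+\sqrt c\,{\bf C}(M_{j-1}).
\]
From the feedback, each transmitter decodes the other's index, and both set $M_j=(L_1,L_2)$. After block $B$, Transmitter~1 sends $M_B$ with a point-to-point code in $Kn$ further channel uses, where $K$ does not depend on $B$. The source symbols of these $Kn$ slots are reconstructed by zero.

The receiver decodes backwards. Knowing $M_j=(L_1,L_2)$, it finds $M_{j-1}$ by testing the triples $({\bf C}(m),{\bf U}_1(L_1|m),{\bf U}_2(L_2|m))$ against the output of block $j$. It then applies the linear estimates to that block.

\emph{Analysis.} By the union bound, it suffices to analyze each block assuming that all earlier decoding steps were correct. We may condition on $M_{j-1}$, which is independent of the codebook, source and noise of block $j$.

We use the soft-covering lemma, which holds for general alphabets \cite{Cuff}, in the form given in \cite[Section III]{SCP}. If $R>I(U_i;S_i)$, then the joint law of the codebook, $L_i$ and ${\bf S}_i$ is within $o(1)$ in total variation of the following law: $L_i$ is uniform and independent of the codebook, and ${\bf S}_i$ is the output of $P_{S_i|U_i}$ with the selected codeword as input.

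Make this replacement for $i=1$. It costs $o(1)$ for the joint law of both encoders, because Transmitter~2's codebook, index and source depend on those of Transmitter~1 only through ${\bf S}_1$. Under the new law, Transmitter~1's variables depend on those of Transmitter~2 only through ${\bf S}_2$, so we can make the replacement for $i=2$ as well. After both replacements, the sources, the selected codewords and the output are IID with the single-letter law. All unselected codewords are independent of them and keep their original law.

Each decoder uses a threshold test. Transmitter~2 looks for the unique codeword whose log-likelihood ratio of $P_{U_1TY}$ to $P_{U_1}P_{TY}$ exceeds $n(I_1-\delta)$, and Transmitter~1 does likewise. The receiver uses the ratio of $P_{CU_1U_2Y}$ to $P_CP_{U_1}P_{U_2}P_Y$ and the threshold $n(I_0-\delta)$. The true candidate passes with probability tending to one, by the law of large numbers. A false candidate has the reference product law, so it passes with probability at most $e^{-n(I_1-\delta)}$ or $e^{-n(I_0-\delta)}$, respectively. There are at most $J$ and $J^2$ false candidates, so for small $\delta$ all error probabilities vanish as $n\to\infty$.

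Thus, with probability $1-o(1)$, each of the $B$ blocks has input energies at most $ns$, reconstructions of energy at most $2n$, and empirical distortions at most $D(x,y)+\delta$. Replace any input or reconstruction block that violates its energy bound by zero. Then \eqref{eq:power} always holds, and the empirical distortions are uniformly integrable. Fix a realization of the codebooks and of the encoders' randomness for which the failure probability is $o(1)$. Letting $n\to\infty$, $\delta\to0$ and $B\to\infty$ proves (a).

For (b), use a single block, fix $R$ with $I(U_1;S_1)<R<I_0/2$, and let the receiver decode $(L_1,L_2)$ directly. Candidates with two false indices are rejected because $2R<I_0$. Candidates with one false index are rejected by a further threshold test if $R<I(U_1;U_2,Y)$. This holds because, by symmetry, $I_0=I(U_2;Y)+I(U_1;U_2,Y)\le2I(U_1;U_2,Y)$. The rest is unchanged. \hfill$\Box$

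\subsubsection{Lemma \ref{lm:notch}}
\emph{Signals.} Divide time into blocks of length $m$. Fix an orthonormal basis of $\R^m$ whose last vector is $(1,\ldots,1)/\sqrt m$. In each block, Transmitter $i$ forms a vector $\tilde{\bf X}_i$ whose first $m-1$ coordinates in this basis are $m-1$ of its source symbols, scaled by $\sqrt{s'}$. The last coordinate is a symbol $\xi$ of a channel code of power $Q$ for one transmitter, and zero for the other. The transmitters exchange these roles from block to block.

Let $\tilde{\bf Y}=\tilde{\bf X}_1+\tilde{\bf X}_2+{\bf Z}$. In the chosen basis, $\tilde{\bf Y}$ consists of $m-1$ uncoded transmissions at SNR $s'$ and one use of a Gaussian channel at SNR $Q$, with independent noises. The actual input is
\[
X_{i,k}=\tilde X_{i,k}-h_{i,k}\sum_{j<k}\tilde Y_j,\qquad k=1,\ldots,m,
\]
with constants $h_{i,k}$ chosen below. All three terminals recover $\tilde Y_k$ recursively from $Y_k$ by adding back the subtracted terms.

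\emph{Energy.} The symbol $\xi$ will be independent of the current block's source and noise. Suppose that it is sent by Transmitter~1 and that $\E\xi^2=Q$. Put $\kappa'=(1+\rho)s'$, $e_1=Q-\kappa'$ and $e_2=-\kappa'$. Then
\[
\E[\tilde X_{i,k}\tilde Y_j]=\frac{e_i}m\quad(j\ne k),\qquad
\E\Bigl(\sum_{j<k}\tilde Y_j\Bigr)^2=(k-1)\Bigl(1+2\kappa'+(Q-2\kappa')\frac{k-1}m\Bigr).
\]
With the least-squares choice of $h_{i,k}$, the total energy of both transmitters in the block is
\[
2(m-1)s'+Q-(e_1^2+e_2^2)\,\frac1m\sum_{k=1}^m\frac{(k-1)/m}{1+2\kappa'+(Q-2\kappa')(k-1)/m}.
\]
For these fixed $h_{i,k}$, each transmitter's energy is affine and nondecreasing in $\E\xi^2$. So it is enough that the channel code has average power at most $Q$.

As $m\to\infty$ and $s'\to s$, the Riemann sum converges and the total energy is $2(m-1)s'+Q_{\rm net}+o(1)$. For $\delta>0$ choose
\[
s'=s-\frac{Q_{\rm net}-2s+\delta}{2(m-1)} .
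\]
The total energy is then at most $2ms$ for large $m$. Since the roles alternate, \eqref{eq:power} holds.

\emph{Distortion.} Group the blocks into long frames, and let $D'$ be the uncoded distortion at SNR $s'$. After a frame, each transmitter knows from the feedback the receiver's estimation errors on its uncoded symbols. These are IID Gaussian of variance $D'$. The remaining source symbol of each block has variance $1$.

The transmitter quantizes both kinds of symbol to a distortion $D<D'$ with point-to-point rate-distortion codes, and it sends the indices through its channel code during the next frame. The last frame is not refined, which is negligible when there are many frames. The reconstruction codebooks can be taken to have bounded power, so channel decoding errors are negligible too.

Per block, each transmitter needs the rate $\frac12[(m-1)\log(D'/D)+\log(1/D)]$ and has the rate $\frac14\log(1+Q)$. Hence $D^\ast\le D$, where
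\[
m\log D=(m-1)\log D'-\tfrac12\log(1+Q),
\]
provided that this $D$ is less than $D'$. That proviso holds for large $m$ because $(1+Q)D_u^2>1$. Since $dD_u/ds=-D_+^2$,
\[
\lim_{m\to\infty}2m\log\frac D{D_u}=-\Psi+\frac{D_+^2}{D_u}\,\delta .
\]
This is negative for small $\delta$, so $D^\ast<D_u$. \hfill$\Box$

\end{document}
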